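\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\large\bf Quasi-exactly solvable sextic Hamiltonians\\ beyond Darboux transformations}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the even rational extensions of the radial sextic oscillator, with parameters $M$ and $s$, whose added poles have trivial monodromy. An index theorem shows that each of them has an algebraic sector of dimension at least $M+1$. For every $M$ and every positive $s\neq1/2$, infinitely many of them are real, regular and unrelated to one another by Darboux transformations of any order. For $2s\notin\mathbb Z$, the Darboux partners of sextic oscillators are the cases of equality in a sharp inequality. For large $s$ we list all regular extensions of a given degree and locate their algebraic levels.
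\end{abstract}

\section{Introduction}

Few one-dimensional Hamiltonians $H=-d^2/dx^2+V(x)$ have elementary eigenfunctions, and the Darboux transformation \cite{Darboux} is the usual way of obtaining more. A solution of $H\psi=E\psi$ defines
\be
L_0=\frac{d}{dx}-\frac{\psi'}{\psi},\qquad V_1=V-2(\ln\psi)'',\qquad L_0H=H_1L_0 .
\label{step}
\ee
Chains of such steps give intertwining operators of higher order. The last potential of a chain can be regular even when the intermediate ones are singular \cite{KA} or complex.

The method also applies to quasi-exactly solvable (QES) Hamiltonians, for which finitely many states are found algebraically. The standard example \cite{Turbiner} is the radial sextic oscillator. After a rescaling of $x$ it reads
\be
V_0=x^6-\nu x^2+\frac{\alpha^2-1/4}{x^2},\qquad \nu=4K+2\alpha,
\label{V0}
\ee
with $\alpha=2s-1$ and $K=M+1$. It has $M+1$ algebraic states. Debergh, Samsonov and Van den Bossche \cite{DSV} derived new QES potentials from it by second-order transformations, reducible and irreducible. Removing all the algebraic states gives another sextic oscillator \cite{DDT}. A recent study of the supersymmetric partners is \cite{CEL}.

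All these partners have trivial monodromy at their added poles. For the harmonic oscillator this property characterizes the Darboux partners \cite{Oblomkov}. The sextic case was examined by Gibbons and Veselov \cite{GV}, whose work is the closest to ours. They constructed the transforms of all orders and compared three sets of potentials: Darboux partners, potentials with a quasi-rational solution, and monodromy-free potentials. They showed that the three sets are different. Non-$sl(2)$ QES operators with one added pole were classified in \cite{GKM}, and finite-gap potentials with added poles \cite{Smirnov} are an elliptic analogue. To our knowledge, it has not been determined which monodromy-free sextic potentials are QES, how many algebraic states they have, or which of them are regular.

We address these questions here. In Section 2 we prove that every such extension of (\ref{V0}) is QES, and that real regular ones exist with any number of pairs of poles. In Section 3 we show that these regular potentials are pairwise Darboux inequivalent, and we characterize the extensions that the method of \cite{DSV} can reach at any order. In Section 4 we find the algebraic levels of all extensions at large $s$ and select the regular ones. That section relies on Wilson's Calogero--Moser spaces \cite{Wilson,FV} and on the large-momentum clustering idea of Conti and Masoero \cite{CM}.

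\section{Rational extensions and their algebraic solutions}

We allow any $K\in\mathbb Z$ and $\alpha\in\mathbb C$ in (\ref{V0}). An {\it extension of degree $N$} is a potential
\be
V=V_0-2\frac{d^2}{dx^2}\ln\tau(x^2),\qquad \tau\ \mbox{monic of degree } N,\quad \tau(0)\ne0,
\label{V}
\ee
such that, at every energy, all solutions are meromorphic near each pole $x_0\neq0$. We denote the set of these potentials by $\cE_N(\alpha,K)$.

Put $\zeta=x-x_0$. By \cite{DG}, the condition at $x_0$ means that, for some integer $k\ge1$,
\be
V=\frac{k(k+1)}{\zeta^2}+\sum_{j\ge0}v_j\zeta^j,\qquad v_1=v_3=\dots=v_{2k-1}=0 .
\label{locus}
\ee
As in \cite{CFV}, let $Q_k$ be the space of formal series in $\zeta$ with exponents in
\[
\Lambda_k=\{-k,-k+2,-k+4,\dots\}\cup\{k+1,k+3,\dots\}.
\]
It has two properties.
\begin{itemize}
\item[(a)] $H-E$ maps $Q_k$ onto itself with a two-dimensional kernel. Indeed, it preserves $Q_k$ by (\ref{locus}), and it sends $\zeta^n$ to $[k(k+1)-n(n-1)]\zeta^{n-2}+\dots$, where the bracket vanishes only for $n=-k$ and $n=k+1$. Hence $Q_k$ contains all $2j$ independent local solutions of $(H-E)^j\psi=0$.
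\item[(b)] $Q_k$ is its own annihilator for the pairing ${\rm Res}\,\psi_1\psi_2\,d\zeta$, because $n\in\Lambda_k$ if and only if $-1-n\notin\Lambda_k$.
\end{itemize}

Let $z=x^2$, $\partial=d/dz$, and
\[
g=x^{1/2+\alpha}e^{-x^4/4},\qquad g^*=x^{1/2-\alpha}e^{x^4/4}.
\]
For a function $R(z)$ one finds $H(gR)=-4g\,hR$ and $H(g^*R)=-4g^*h^*R$, where
\begin{align}
h&=z\partial^2+(1+\alpha-z^2)\partial+(K-1)z+2z(\ln\tau)''+(\ln\tau)',\label{h}\\
h^*&=z\partial^2+(1-\alpha+z^2)\partial+(K+1)z+2z(\ln\tau)''+(\ln\tau)'.\nonumber
\end{align}
Let $\cA$ be the span of the generalized eigenfunctions of $h$ that are rational and regular at $z=0$. Define $\cA^*$ in the same way from $h^*$. We call $(p,q)=(\dim\cA,\dim\cA^*)$ the {\it type} of $V$.

The operator $h$ raises the degree at infinity by one, except for the degree $K-1$, which it does not raise. Together with (a), this shows that $\cA$ consists of the rational $R$ such that
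\be
\deg R\le K-1,\qquad gR\in Q_k\ \mbox{at each root of }\tau,\qquad R\ \mbox{is regular elsewhere}.
\label{A}
\ee
The same holds for $\cA^*$, with $g^*$ and $\deg R\le-K-1$. Once $\tau$ is known, both spaces are thus found by linear algebra.

To compare their dimensions, take $T=(z\tau)^j$ with $j>|K|$ and put $\kappa=\deg T$. Write $O_a=\mathbb C[[z-a]]$. The space
\[
\mathcal F=\bigoplus_{T(a)=0}T^{-1}O_a/TO_a
\]
has dimension $2\kappa$, and the sum of the residues of $R_1R_2\,dz$ is a nondegenerate pairing on it. The local conditions in (\ref{A}) define a subspace $\mathcal Q\subset\mathcal F$ of dimension $\kappa$. Since $gg^*dx=dz/2$, property (b) shows that the local conditions for $\cA^*$ define $\mathcal Q^\perp$.

The elements of $T^{-1}\mathbb C[z]$ of degree at most $K-1$ embed in $\mathcal F$ as a subspace $\mathcal S$ of dimension $\kappa+K$. Those of degree at most $-K-1$ embed as a subspace of dimension $\kappa-K$. This second subspace is $\mathcal S^\perp$, because the residues of a rational function of degree at most $-2$ add up to zero. Therefore
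\[
\cA\simeq\mathcal Q\cap\mathcal S,\qquad \cA^*\simeq(\mathcal Q+\mathcal S)^\perp,\qquad q=2\kappa-(2\kappa+K-p).
\]
We have proved the following index theorem.

\begin{theorem}
Every $V\in\cE_N(\alpha,K)$ satisfies $p-q=K$. In particular, for $K=M+1$ every extension has an algebraic sector of dimension at least $M+1$.
\end{theorem}

We call $V$ {\it regular} if it is real and has no pole for $x>0$. If $V$ is regular and $s>0$, the functions in $g\cA$ are square integrable and $H$ is symmetric on them. They then give $p$ bound states with the usual behaviour $x^{2s-1/2}$ at the origin.

It remains to produce regular extensions. If $\tau$ has simple roots $z_i=x_i^2$, then (\ref{locus}) reduces to $v_1=0$. Expanding (\ref{V}) at $x_i$ gives $v_1=\partial U/\partial x_i$, where
\be
U=\sum_{i=1}^N\Big(z_i^3-\nu z_i+\frac{\alpha^2}{z_i}\Big)+4\sum_{i<j}\frac{z_i+z_j}{(z_i-z_j)^2}.
\label{U}
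\ee
Let $\alpha\neq0$ be real. On the domain $z_1<\dots<z_N<0$, each summand is bounded above. Moreover $U\to-\infty$ when a point tends to $0$ or to $-\infty$, or when two points meet. So $U$ has a maximum in the domain. This critical point defines a potential $V^{(N)}\in\cE_N(\alpha,K)$ whose added poles are all imaginary, so that $V^{(N)}$ is regular.

As an example take $N=1$, which belongs to the one-pole setting of \cite{GKM}. Then
\be
V^{(1)}=V_0+\frac{4(x^2-c)}{(x^2+c)^2},\qquad c=\Big(\frac{\nu+\sqrt{\nu^2+12\alpha^2}}{6}\Big)^{1/2}.
\label{ex}
\ee
Put $u=z+c$ and $y=(\alpha-c^2)/(2c)$. For $M=2$ the space $\cA$ has the basis $f_0=u^{-1}+y$, $f_1=u$, $f_2=u^2$, and
\[
hf_0=-(4c+y)f_0+2yf_1,\qquad hf_1=2cf_0+f_2,\qquad hf_2=(3+4cy)f_1+2cf_2 .
\]
The three algebraic energies are $E=-4\lambda$, where
\[
(\lambda+4c+y)(\lambda^2-2c\lambda-3-4cy)=4cy(\lambda-2c).
\]

\section{Darboux transformations of arbitrary order}

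Two rational potentials are {\it Darboux equivalent} if $LH=\widetilde HL$ for some nonzero differential operator $L$ with rational coefficients. This covers the three kinds of transformation used in \cite{DSV}, at all orders.

Such an equivalence is a chain of steps (\ref{step}) with $\psi'/\psi$ rational. To see this, take $L$ of least order. If the order is positive, $H$ acts on $\ker L$ and has an eigenfunction $\psi$ there, with some energy $E$. Divide $L$ on the right by $H-E$. The remainder has order at most one and annihilates $\psi$, and it is nonzero by minimality. Hence $\psi'/\psi$ is rational and $L=L_1L_0$, where $L_1$ intertwines $H_1$ with $\widetilde H$. Induction on the order finishes the argument.

Consider one such step from an extension $V$, allowing $\nu$ to be arbitrary for the moment. The function $f=\psi'/\psi$ solves $f'+f^2=V-E$, so $f\sim-\eta x^3$ at infinity with $\eta=\pm1$. This leading term determines the whole expansion, and therefore $f$ is odd. Its poles are simple. The residue at the origin is $1/2+\epsilon\alpha$ with $\epsilon=\pm1$, and the other residues are $1$, $-k$ or $k+1$. Comparing the coefficients of $x^2$, we get
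\be
\psi=x^{1/2+\epsilon\alpha}e^{-\eta x^4/4}R(x^2),\qquad \deg R=\frac{\eta\nu-2\epsilon\alpha}{4}-1,
\label{seed}
\ee
where $\tau R$ is a polynomial that does not vanish at $0$.

The new potential has the form (\ref{V}), with $\tau R$ in place of $\tau$ and
\be
\alpha\to\alpha+\epsilon,\qquad \nu\to\nu-6\eta,\qquad N\to N+\deg R .
\label{change}
\ee
It is again an extension. Indeed, $L_0$ is a bijection between the solution spaces at energies other than $E$, and the local monodromy depends continuously on the energy. Equations (\ref{seed}) and (\ref{change}) show that
\be
\Delta=N+\frac{\alpha^2}{4}+\frac{\nu^2}{48}
\label{Delta}
\ee
is the same before and after each step. The potentials $V^{(N)}$ of Section 2 share $\alpha$ and $\nu$, so they have different values of $\Delta$. This gives our second result.

\begin{theorem}
Let $M\ge0$ and $s>0$, $s\neq1/2$. For every $N\ge1$ there is a regular extension $V^{(N)}$ of degree $N$ with at least $M+1$ algebraic bound states. No two of $V_0,V^{(1)},V^{(2)},\dots$ are Darboux equivalent.
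\end{theorem}

Now let $K\in\mathbb Z$ and $\alpha\notin\mathbb Z$. Since $\deg R$ is an integer, (\ref{seed}) forces $\epsilon=\eta$. The possible steps are therefore those built on an eigenfunction in $\cA$ or in $\cA^*$. These eigenfunctions do not vanish at $z=0$, where the exponents of $h$ and $h^*$ are $0$ and $\mp\alpha$.

A step with $\psi=gR$ changes $(\alpha,K)$ to $(\alpha+1,K-2)$. The new gauge factors are $xg$ and $g^*/x$, and
\[
L_0(gS)=2xg\,R\,(S/R)',\qquad L_0^\dagger(g^*S/x)=-2g^*(RS)'/R .
\]
Here $L_0^\dagger=-d/dx-\psi'/\psi$, and the primes on the right denote $d/dz$. Thus $L_0$ maps $\cA$ into the new $\cA$, and $L_0^\dagger$ maps the new $\cA^*$ into $\cA^*$. Both kernels are one-dimensional, so the new type obeys $\tilde p\ge p-1$ and $\tilde q\le q+1$. By Theorem 1, $\tilde p-\tilde q=p-q-2$, and both inequalities are equalities:
\be
(N,p,q)\to(N+K-1,\;p-1,\;q+1).
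\label{type}
\ee
A step built on $\cA^*$ is the inverse of a step of this kind. It follows that $N-pq$ is invariant under all steps.

After $q$ steps built on $\cA^*$ we reach an extension with $q=0$, whose degree must be $N-pq$. If this degree is zero, that extension is a sextic oscillator. Conversely, a sextic oscillator has $N=pq=0$ by (\ref{A}). We conclude:

\begin{theorem}
Let $\alpha\notin\mathbb Z$. Every $V\in\cE_N(\alpha,K)$ satisfies
\[
pq\le N .
\]
Equality holds if and only if $V$ is Darboux equivalent to a potential $x^6-\nu'x^2+\gamma/x^2$ for some constants $\nu'$ and $\gamma$.
\end{theorem}

For $K=M+1$, Darboux partners of sextic oscillators can thus occur only in the degrees $N=q(q+M+1)$. In all other degrees, every extension is QES and none is such a partner.

The examples of \cite{DSV} illustrate these statements. For $2s\notin\mathbb Z$, the two potentials obtained there from $M=2$ have $N=2$ and $(p,q)=(1,2)$. The example with complex energies goes from $(N,\alpha,\nu)=(0,3,10)$ to $(4,1,-2)$, and $\Delta=13/3$ at both ends. By contrast, for $2s\notin\mathbb Z$ the potential (\ref{ex}) has $N=1$ and $pq=0$, so it cannot be reached from any sextic oscillator.

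\section{Classification of the extensions}

In this section $\alpha\notin\mathbb Z$. We first label the extensions, allowing $\tau$ to have multiple roots, and then read their properties from the labels.

\subsection{Extensions as critical points}

The Calogero--Moser space $\cC_N$ consists of $N\times N$ matrices $Z,Y$, a column $v$ and a row $w$ with
\be
[Z,Y]+1=vw,
\label{CMrel}
\ee
taken modulo $GL_N$. A {\it local condition} at $a\in\mathbb C$ is a space $\cM_a$ lying between $(z-a)^mO_a$ and $(z-a)^{-m}O_a$ for some $m$, such that the orders $e_0<e_1<\dots$ of its elements satisfy $e_j=j$ for large $j$. Its weight is $\sum_j(j-e_j)$. We use the following results of Wilson \cite{Wilson}, with signs and transposition adapted.
\begin{itemize}
\item $\cC_N$ is a smooth irreducible affine symplectic variety of dimension $2N$. Its points correspond bijectively to the families $(\cM_a)_{a\in\mathbb C}$ of total weight $N$. The weight at $a$ is the multiplicity of $a$ as a root of $\tau(z)=\det(z-Z)$.
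\item For generic $t$, the only function $e^{tz}R(z)$ with $R$ rational and $R(\infty)=1$ that lies in every $\cM_a$ is
\[
\Psi=e^{tz}\big[1-w(t-Y)^{-1}(z-Z)^{-1}v\big].
\]
\item Where $Z={\rm diag}(z_i)$ has distinct eigenvalues, one can take $Y_{ij}=1/(z_i-z_j)$ for $i\neq j$. Then $z_i$ and $y_i=Y_{ii}$ are canonical coordinates, and $\cM_{z_i}=\mathbb C\,(u^{-1}+y_i)+uO_{z_i}$ with $u=z-z_i$.
\end{itemize}

Consider the function
\be
\cH=\tr(ZY^2-Z^2Y+\alpha Y+KZ).
\label{Ham}
\ee
In the coordinates above it equals
\[
\sum_i\big[z_iy_i^2+(\alpha-z_i^2)y_i+Kz_i\big]-\sum_{i<j}\frac{z_i+z_j}{(z_i-z_j)^2}.
\]
Let $\xi$ be its Hamiltonian vector field, with $\xi z_i=-\partial\cH/\partial y_i$ and $\xi y_i=\partial\cH/\partial z_i$. Define $h$ by (\ref{h}) at every point of $\cC_N$. Near a simple root $z_i$, the zeroth-order coefficient of $h$ is
\[
-\frac{2z_i}{u^2}-\frac1u+b_i(z),\qquad b_i(z)=(K-1)z-\sum_{j\ne i}\frac{z+z_j}{(z-z_j)^2}.
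\]
For $R=u^{-1}+y_i+r_1u+\dots$, direct expansion gives
\[
(h-\xi)R=\big[b_i(z_i)+2z_i-y_i-2z_ir_1\big](u^{-1}+y_i)+O(u).
\]
So $(h-\xi)\Psi$ lies in every $\cM_a$ when the roots are simple.

Choose $\Theta=\theta_2\partial_t^2+\theta_1\partial_t+\theta_0$, independent of $z$, so that $(h-\xi-\Theta)\Psi=e^{tz}O(1/z)$. The $\theta_j$ are regular functions of $t$ and of the point of $\cC_N$ wherever $\det(t-Y)\neq0$. The uniqueness of $\Psi$ gives
\be
h\Psi=\xi\Psi+\Theta\Psi
\label{id}
\ee
when the roots are simple, and by continuity on all of $\cC_N$.

The functions $\partial_t^j\Psi$ span all $e^{tz}R$ that satisfy the local conditions, so they span a dense subspace of each $\cM_a$. Hence $h$ preserves every $\cM_a$ exactly when $h\Psi$ lies in every $\cM_a$. By (\ref{id}) and uniqueness, this means $\xi\Psi=0$.

This in turn means $\xi=0$, because the coefficients $wY^iZ^jv$ of $\Psi$ generate the coordinate ring. Indeed, the ring is generated by $\tr f$ and $wfv$ for words $f$ in $Z,Y$. Relation (\ref{CMrel}) lets us reorder the letters modulo polynomials in shorter invariants, and it gives $\tr(aZ+bY)^j=w(aZ+bY)^jv$.

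Now let $(\cM_a)$ be a family preserved by $h$, and let $a$ be a root of $\tau$ of multiplicity $m>0$. Suppose first that $a=0$. Then
\[
hz^n=[n(n+\alpha)-m]z^{n-1}+\dots
\]
The bracket must vanish at every order $n$ of $\cM_0$ for which $n-1$ is not an order. There are at least two such $n$, which forces $\alpha\in\mathbb Z$. Thus $a\neq0$, and with $u=z-a$,
\[
hu^n=a[n(n-1)-2m]u^{n-2}+\dots
\]
This bracket vanishes at every order $n$ for which $n-2$ is not an order, in particular at the least even and the least odd order. So $2m=k(k+1)$ and the orders form the set $\Lambda_k$.

As in (a), $h-\lambda$ then maps $\cM_a$ onto itself with a two-dimensional kernel, and the monodromy is trivial. The kernels of the powers of $h$ contain elements of all orders in $\Lambda_k$, so $\cM_a=g^{-1}Q_k$. Conversely, for any extension the spaces $g^{-1}Q_k$ form an invariant family of weight $N$. Hence {\it $\tau=\det(z-Z)$ gives a bijection between the critical points of $\cH$ and $\cE_N(\alpha,K)$.}

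\subsection{Large values of $s$}

Take a sequence of solutions $(Z,Y,v,w)$ of (\ref{CMrel}) that converges after division by numbers $r\to\infty$. The limit satisfies $[Z,Y]=vw$. Matrices whose commutator has rank at most one are simultaneously triangular \cite{Guralnick}. We call their diagonal pairs $(z_i,y_i)$ the {\it limit points}. Two facts will be used.
\begin{itemize}
\item[(A)] Suppose the terms of the sequence are critical for invariant holomorphic functions. Suppose these functions, normalized and written in the rescaled matrices, converge locally uniformly to $\tr G(Z,Y)$. Then the limit points are critical for the polynomial $G(z,y)$. Indeed, the Poisson brackets with $\tr f$ vanish for every word $f$, and in the limit this reads $\sum_i\{G,f\}(z_i,y_i)=0$.
\item[(B)] Suppose each term has the least Euclidean norm in its orbit, and $r$ is this norm. Then the limit points are not all zero. Otherwise all invariants $\tr f$ and $wfv=\tr(f[Z,Y])$ of positive degree would vanish at the limit, and its orbit would have $0$ in its closure. But the limit has norm one and is minimal in its orbit.
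\end{itemize}
The same proofs work on a product of Calogero--Moser spaces, with one polynomial $G$ for each factor.

The cubic $zy^2-z^2y$ is critical only at the origin. By (A) and (B), the least norm of a critical point of $\cH$ is therefore $O(1+|\alpha|^{1/2})$. Let $\alpha\to+\infty$, take $r=\sqrt\alpha$ and pass to a subsequence. By (A) the limit points are critical for $G=zy^2-z^2y+y$, so they are among
\[
(c_j,d_j)=(1,0),\quad(-1,0),\quad \pm\frac{i}{\sqrt3}(1,2).
\]
The quadratic parts $G_j$ of $G$ at these four points are nondegenerate. At $(\pm1,0)$ they are $\pm(y^2-2zy)$.

Split $Z$ into four blocks $Z_j$ according to these clusters of eigenvalues. The diagonal blocks $(Z_j,Y_{jj},v_j,w_j)$ satisfy (\ref{CMrel}). The other blocks of $Y$ are determined by
\be
Z_iY_{ij}-Y_{ij}Z_j=v_iw_j .
\label{Syl}
\ee
This identifies an open subset of $\cC_N$ with an open subset of $\prod_j\cC_{N_j}$. Put $Z_j=c_j\sqrt\alpha+X_j$ and $Y_{jj}=d_j\sqrt\alpha+Y_j$. Up to an additive constant,
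\begin{align}
\frac{\cH}{\sqrt\alpha}={}&\sum_j\tr G_j(X_j,Y_j)+\frac1{\sqrt\alpha}\sum_j\tr(X_jY_j^2-X_j^2Y_j+KX_j)\nonumber\\
&+\frac1{\sqrt\alpha}\sum_{i\ne j}\tr(Z_iY_{ij}Y_{ji}).
\label{exp}
\end{align}

Let $r$ now be the least norm of the collection $(X_j,Y_j,v_j,w_j)$. The spectral projectors of $Z/\sqrt\alpha$ on the clusters converge, so the traces of all nonempty words in $X_j/\sqrt\alpha$ and $Y_j/\sqrt\alpha$ tend to zero. By (B), $r=o(\sqrt\alpha)$.

Suppose that $r\to\infty$. On matrices of size $O(r)$, (\ref{Syl}) gives $Y_{ij}=O(r^2/\sqrt\alpha)$. The last two terms of (\ref{exp}) are then $O(r^3/\sqrt\alpha+r^4/\alpha)=o(r^2)$. By (A) the limit points are critical for the $G_j$, hence zero, which contradicts (B). So $r$ is bounded, and a subsequence converges to a critical point of $\sum_j\tr G_j$.

For a partition $\mu$ with $l$ parts, let $W_\mu$ be the monic Wronskian of the Hermite polynomials of degrees $\mu_i+l-i$. It has degree $|\mu|$ and determines $\mu$. The critical points of $\tr(Y^2-2XY)$ on $\cC_n$ are the fixed points of a $\mathbb C^\times$-action. They are nondegenerate and are labelled by the partitions $\mu$ of $n$, with $\det(u-X)=W_\mu(u)$ \cite{Wilson,FV}. The linear action of $SL_2$ on $(X,Y)$ transfers the labelling and the nondegeneracy to every $G_j$. We label the two complex clusters so that conjugate points carry the same partition.

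By (\ref{exp}) and the implicit function theorem, each critical point of $\sum_j\tr G_j$ is the limit of exactly one critical point of $\cH$. Thus, {\it for fixed $N,K$ and large $\alpha$, the extensions correspond bijectively to the quadruples of partitions $(\mu^+,\mu^-,\rho^+,\rho^-)$ of total size $N$.} The roots of $\tau$ near $\pm\sqrt\alpha$ are $\pm\sqrt\alpha+u+o(1)$, where $u$ runs over the roots of $W_{\mu^\pm}$. The other roots lie at bounded distance from $\pm i\sqrt{\alpha/3}$.

\subsection{Algebraic levels and regularity}

Put $D(\mu)=\mathbb Z\setminus\{\mu_i-i:\ i\ge1\}$, where $\mu_i=0$ for $i>l$, and
\[
h_\mu=\partial_u^2-2u\partial_u+2(\ln W_\mu)'',\qquad h^*_\mu=h_\mu+4u\partial_u .
\]
We need the following facts about the harmonic oscillator \cite{Oblomkov,CGGM,KA}.
\begin{itemize}
\item $h_\mu$ has a rational eigenfunction of degree $n$ exactly when $n\in D(\mu)$. The eigenvalue is $-2n$ and the eigenfunction is $W_{\tilde\mu}/W_\mu$, where
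\be
D(\tilde\mu)=\big(D(\mu)\setminus\{n\}\big)-1 .
\label{flip}
\ee
\item $h_\mu^*$ has a rational eigenfunction of degree $-1-n$ exactly when $n\notin D(\mu)$.
\item $W_\mu$ has no real zero exactly when $\mu$ is {\it doubled}, that is $\mu_{2i-1}=\mu_{2i}$ for all $i$. In that case $D(\mu)$ indexes the whole spectrum of the potential $u^2-2(\ln W_\mu)''$.
\end{itemize}
Define
\begin{align}
B&=\{n:\ n\in D(\mu^+),\ K-1-n\in D(\mu^-)\},\label{B}\\
B^*&=\{n:\ n\notin D(\mu^+),\ K-1-n\notin D(\mu^-)\}.\nonumber
\end{align}
Then $|B|-|B^*|=K$. This is clear for empty partitions, and $D(\mu)$ arises from $D(\emptyset)$ by adding and removing equally many elements.

Fix a label, let $\alpha\to+\infty$ and write $z=\pm\sqrt\alpha+u$. Away from the zeros of $W_{\mu^\pm}$, (\ref{h}) gives
\be
h/\sqrt\alpha\to\pm(h_{\mu^\pm}+K-1),\qquad h^*/\sqrt\alpha\to\pm(h^*_{\mu^\pm}+K+1).
\label{lim}
\ee
The space $\tau\cA$ consists of polynomials in $u$ of bounded degree. Along a subsequence $p$ is constant and this space converges in the Grassmannian. In convergent bases the matrix of $h/\sqrt\alpha$ converges too. Its limit represents $\pm(h_{\mu^\pm}+K-1)$ on a $p$-dimensional space of rational functions. That operator is triangular in a basis of distinct degrees, and its eigenvalues are distinct.

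With the upper sign, the limiting eigenvalues are $K-1-2n$ with $n\in D(\mu^+)$. With the lower sign, the same numbers are $-(K-1-2n')$ with $n'\in D(\mu^-)$. Hence $n'=K-1-n$ and $n\in B$. This proves $p\le|B|$. The same argument for $h^*$ gives distinct limiting eigenvalues $K-1-2n$ with $n\in B^*$, so $q\le|B^*|$.

We prove equality by induction on $|B^*|$, for all $K$ at once. If $B^*=\emptyset$, then $q=0$ and $p=K=|B|$.

Suppose equality holds for all extensions in $\cE_N(\alpha,K)$ with given $\mu^\pm$, and let $n\in B$. Apply to each of them the Darboux step built on the eigenfunction $R$ labelled by $n$. Near $\pm\sqrt\alpha$, the normalized polynomial $\tau R$ tends to $W_{\tilde\mu^\pm}$, where $\tilde\mu^+$ and $\tilde\mu^-$ are given by (\ref{flip}) with $n$ and $K-1-n$. So $\tilde\mu^\pm$ are the first two labels of the new potential, and its sets (\ref{B}) are
\[
(B\setminus\{n\})-1,\qquad (B^*\cup\{n\})-1 .
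\]
By (\ref{type}), equality holds for the new potential.

This map is injective, since the inverse step uses the unique eigenfunction in the new $\cA^*$ with limiting eigenvalue $K-1-2n$. Both $N$ and $|\mu^+|+|\mu^-|$ change by $K-1$, so the number of possible pairs $(\rho^+,\rho^-)$ is unchanged. The map therefore reaches every extension in $\cE_{N+K-1}(\alpha+1,K-2)$ with labels $\tilde\mu^\pm$. Reversing (\ref{flip}) shows that every pair of partitions with $B^*\neq\emptyset$ arises in this way. This completes the induction.

Complex conjugation exchanges $\rho^+$ and $\rho^-$ and fixes $\mu^\pm$, so $V$ is real exactly when $\rho^+=\rho^-$. If in addition $\mu^+$ is doubled, then $\tau$ has no positive root for large $\alpha$, and $V$ is regular.

Conversely, suppose that $V$ is regular along a sequence $\alpha\to\infty$ while $W_{\mu^+}$ has a real zero $u_0$. Solve $hR=0$ with fixed real Cauchy data in $u$, chosen so that the limiting solution has a pole at $u_0$. The weight $\omega=z^\alpha e^{-z^2/2}$, normalized at $u=0$, tends to $e^{-u^2}$. By (a) and (b), the form $\omega R^2du$ has no residues. Its integral over a small fixed interval centred at $u_0$ thus equals its integral over a semicircle, which stays bounded. By Fatou's lemma the same integral tends to infinity, a contradiction.

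Finally, let $V$ be regular. For large $\alpha$, the positive nodes of the state $n\in B$ correspond to the real zeros of $W_{\tilde\mu^+}$, which are simple. By the oscillation theorem, their number is the number of elements of $D(\mu^+)$ below $n$. We collect these results.

\begin{theorem}
Fix $N$ and $K=M+1\in\mathbb Z$. Let $\alpha=2s-1\notin\mathbb Z$ be sufficiently large, and consider the extension labelled by $(\mu^+,\mu^-,\rho^+,\rho^-)$.
\begin{enumerate}
\item Its type is $(|B|,|B^*|)$. The energies on $\cA$ are
\[
E_n=4\sqrt\alpha\,\big(2n-M+o(1)\big),\qquad n\in B .
\]
\item It is regular if and only if $\rho^+=\rho^-$ and $\mu^+$ is doubled. The number of regular extensions of degree $N$ is the coefficient of $t^N$ in
\[
\prod_{j\ge1}(1-t^j)^{-1}(1-t^{2j})^{-2}=1+t+4t^2+5t^3+14t^4+\dots
\]
\item If it is regular, the algebraic state $n\in B$ is the $j$th excited state, where $j$ is the number of elements of $D(\mu^+)$ smaller than $n$.
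\end{enumerate}
\end{theorem}

The type of $V$ is given by the ranks of matrices that depend polynomially on $\alpha$ and $\tau$. By Chevalley's theorem, the set of $\alpha$ with prescribed numbers of extensions of each type is then finite or cofinite. The numbers of extensions of each type given by part 1 therefore hold for all but finitely many $\alpha\in\mathbb C$. We have not determined this finite set, nor the threshold in Theorem 4.

For $K=0$, both $B$ and $B^*$ are empty exactly when $\mu^-$ is the transpose of $\mu^+$. By Theorem 1, these are the only labels, for any $K\in\mathbb Z$, without an algebraic solution. For $N=1$ they give $z_1^2=-\alpha/3$, which at $\alpha=1/2$ is the example without quasi-rational solutions found in \cite{GV}.

We close with the case $N=2$, where there are $14$ extensions. For $K=-1$, three of them have $p=1$, and two of these are regular. Their labels $(\mu^+,\mu^-)$ are $(\emptyset,(1,1))$ and $((1,1),\emptyset)$. They are the reducible transform and the irreducible transform of the first type in \cite{DSV}.

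For $K=3$, that is $M=2$, all $14$ extensions have three algebraic solutions, and none is a Darboux partner of a sextic oscillator. Four of them are regular:
\begin{center}
\begin{tabular}{ccc|c}
$\mu^+$ & $\mu^-$ & $\rho^+=\rho^-$ & algebraic levels\\ \hline
$\emptyset$ & $(2)$ & $\emptyset$ & $0,2,3$\\
$\emptyset$ & $(1,1)$ & $\emptyset$ & $0,1,4$\\
$(1,1)$ & $\emptyset$ & $\emptyset$ & $0,1,2$\\
$\emptyset$ & $\emptyset$ & $(1)$ & $0,1,2$
\end{tabular}
\end{center}

\end{document}
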